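# All-order calculation of energy cascade rates in nonhelical magnetohydrodynamic turbulence in large dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

The energy cascade rates of nonhelical magnetohydrodynamic turbulence are calculated to all orders in perturbation in the limit of large space dimension $d$. The fields are ideal and evolve freely from Gaussian data; no inertial-range spectrum or Green's function is assumed. The series is summed by an equation for the distance between two magnetic field lines. For data on one wavenumber shell this is Liouville's equation, and it yields all the fluxes in closed form for arbitrary normalized cross helicity $\sigma_c$ and Alfvén ratio $r_A$. Unless $|\sigma_c|=1$, an inertial range with constant flux and spectrum $k^{-2}$ reaches infinite wavenumber in a finite time. In this range the two Elsässer fluxes are equal, and the cascade rate is $(1-\sigma_c^2)\,d^{-1/2}$ times an explicit factor. The equal sharing of flux among four channels, found at first order, does not survive the summation: the two fluxes between the velocity and magnetic fields vanish.

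PACS numbers: 47.27.Gs, 52.35.Ra

## I. Introduction

The phenomenologies of magnetohydrodynamic (MHD) turbulence give different answers for the cascade rates. Iroshnikov and Kraichnan [2] obtained a $k^{-3/2}$ spectrum, and in the extension by Dobrowolny *et al.* [3] the Elsässer fields ${\bf z}^\pm={\bf u}\pm{\bf b}$ have equal fluxes $\Pi^\pm$. Theories of strong turbulence [4] give $k^{-5/3}$ and allow unequal fluxes. Dar *et al.* [5] resolved the total flux into the parts $\Pi^{X<}_{Y>}$, which go from the field $X$ inside a wavenumber sphere to the field $Y$ outside it.

Verma [1] evaluated these fluxes for steady turbulence to first order in perturbation, taking Kolmogorov's spectrum and renormalized Green's functions as inputs. He treated two cases: $\sigma_c=0$ with any $r_A$, and $\sigma_c\to1$ with $r_A=1$. For large $d$ and $r_A=1$ he found four equal fluxes and a Kolmogorov constant proportional to $d^{1/3}$. The later calculations reviewed in Ref. [6] also stop at one loop. Recently Conrad and Oberlack [7] applied the functional renormalization group at zero cross helicity, and found that the spectral index depends on the truncation. Migdal [8] has proposed a solution of the loop equations for decaying MHD, which is a different approach from the summation of perturbation theory.

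The limit $d\to\infty$ was studied for fluids by Fournier *et al.* [9], who concluded that all classes of diagrams survive and that pressure remains important. Adzhemyan *et al.* [10] simplified the response diagrams in this limit, and their calculation has now reached five loops [11]. Yakhot [12] argued that pressure becomes negligible, and Falkovich *et al.* [13] suggested Burgers-like scaling. Bouchaud *et al.* [14] solved potential Burgers turbulence at $d=\infty$. To our knowledge the series has not been summed for an active magnetic field.

In the present paper we carry out this summation for the whole $(\sigma_c,r_A)$ plane. We use two known ideas. Field lines without pressure move as strings [15], and overlaps of Gaussian fields are self-averaging in large dimension [16].

Our setting differs from that of Ref. [1]. We study the cascade that develops from Gaussian data without forcing or dissipation, up to the time when it reaches $k=\infty$. The parameters $\sigma_c$ and $r_A$ refer to the initial state. "All orders" has its usual large-$N$ meaning: we take $d\to\infty$ in each coefficient of the series in $t$, sum the resulting series, and continue the sum analytically in $t$. We do not prove that the limit and the sum can be interchanged.

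In section II we sum the series for general initial spectra. Section III gives the cascade rates for data on one shell, and section IV extends the inertial-range results to a class of broad spectra. Section V contains the conclusions.

## II. Perturbation Series of MHD Turbulence: $d\to\infty$

The ideal MHD equations are

$$
\partial_t{\bf z}^\pm=-({\bf u}\cdot\nabla){\bf z}^\pm\pm({\bf b}\cdot\nabla){\bf z}^\pm-\nabla p,\qquad \nabla\cdot{\bf z}^\pm=0 . \tag{1}
$$

The initial fields ${\bf z}_0^\pm$ are Gaussian, homogeneous and isotropic, with zero mean. Their Fourier covariances are proportional to the transverse projector, and their wavenumbers lie in a band $0<k_{\min}\le k\le k_{\max}$. The spectra per Cartesian component are held fixed as $d\to\infty$.

Let $\boldsymbol\ell$ be an independent Gaussian vector with variance $\rho$ per component. For $\alpha,\beta=\pm$ we define

$$
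C^{\alpha\beta}(\rho,t)=\frac1d\left\langle{\bf z}^\alpha({\bf 0},t)\cdot{\bf z}^\beta(\boldsymbol\ell,t)\right\rangle,\qquad
C^{\pm\pm}=\frac2d\int E^\pm(k,t)\,e^{-\rho k^2/2}\,dk . \tag{2}
$$

The initial values are $C_0^{\alpha\beta}(\rho)$. The functions $C^{uu}$ and $C^{bb}$ are defined in the same way, and $C^{+-}=C^{uu}-C^{bb}$.

In Appendix A we show that the limit of every Taylor coefficient of $C^{\alpha\beta}$, and of the energy transfer rates, is unchanged by two modifications. We may delete the pressure from Eq. (1), and we may give the initial fields independent Cartesian components. We now solve this modified problem.

Let ${\bf Y}(s)$ be an initial field line, $d{\bf Y}/ds={\bf b}_0({\bf Y})$, and let ${\bf X}(s,t)$ be the position of the particle that starts at ${\bf Y}(s)$. Then $\partial_t{\bf X}={\bf u}$, and the induction equation gives $\partial_s{\bf X}={\bf b}$. The momentum equation becomes $\partial_t^2{\bf X}=\partial_s^2{\bf X}$. If we choose the line with ${\bf X}(0,t)={\bf x}$, then

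$$
{\bf z}^\pm({\bf x},t)={\bf z}^\pm_0({\bf Y}(\pm t)),\qquad
({\bf b}\cdot\nabla){\bf z}^\pm({\bf x},t)=\partial_s{\bf z}_0^\pm({\bf Y}(s))\big|_{s=\pm t}. \tag{3}
$$

D'Alembert's formula fixes this line:

$$
{\bf Y}(s)={\bf x}-\boldsymbol\xi(s),\qquad
\boldsymbol\xi(s)=\frac12\int_{-t}^t{\bf z}_0^{\,{\rm sgn}(v-s)}({\bf Y}(v))\,dv . \tag{4}
$$

Iteration of Eq. (4) generates the series in $t$.

We write $({\bf P},{\bf Q})=\lim\langle{\bf P}\cdot{\bf Q}\rangle/d$ and $\|{\bf P}\|^2=({\bf P},{\bf P})$. For points ${\bf P},{\bf Q}$ produced by such iterations, Appendix A shows that to all orders

$$
\big({\bf z}_0^\alpha({\bf P}),{\bf z}_0^\beta({\bf Q})\big)=C_0^{\alpha\beta}\big(\|{\bf P}-{\bf Q}\|^2\big),\qquad
\big({\bf z}_0^\alpha({\bf P}),\boldsymbol\ell\big)=0 . \tag{5}
$$

Let ${\bf Y}$ and $\tilde{\bf Y}$ be the lines for ${\bf x}={\bf 0}$ and ${\bf x}=\boldsymbol\ell$, and put $R(s,s')=\|{\bf Y}(s)-\tilde{\bf Y}(s')\|^2$. Equations (4) and (5) give

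$$
R(s,s')=\rho+\|\boldsymbol\xi(s)\|^2+\|\tilde{\boldsymbol\xi}(s')\|^2-\frac12\iint C_0^{\alpha\beta}(R(v,v'))\,dv\,dv' . \tag{6}
$$

In all such integrals the domain is $[-t,t]^2$, $\alpha={\rm sgn}(v-s)$, and $\beta={\rm sgn}(v'-s')$. Differentiation yields

$$
\partial_s\partial_{s'}R=-2C_0^{bb}(R). \tag{7}
$$

For two points on the same line the base point ${\bf x}$ cancels. Their squared distance $R_*$, which determines $\|\boldsymbol\xi\|^2$, is therefore the same for every line. It obeys Eq. (7) and vanishes together with its first derivatives at $s=s'$. Hence it is the function of $s-s'$ that solves $R_*''=2C_0^{bb}(R_*)$ with $R_*(0)=R_*'(0)=0$.

Subtracting Eq. (6) for one line from Eq. (6) for two lines, we obtain for $V=R-R_*$

$$
V(s,s')=\rho+\frac12\iint\Big[C_0^{\alpha\beta}(R_*)-C_0^{\alpha\beta}(R_*+V)\Big]dv\,dv' . \tag{8}
$$

The correlation functions at time $t$ are

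$$
C^{\alpha\beta}(\rho,t)=C_0^{\alpha\beta}\big(R(\alpha t,\beta t)\big). \tag{9}
$$

For small $t$, Eq. (8) is a contraction with analytic coefficients, so its series converges. Equations (8) and (9) sum the perturbation series for arbitrary cross helicity and Alfvén ratio.

## III. Cascade Rates in MHD Turbulence: Arbitrary $\sigma_c$ and $r_A$

We now place the initial energy on the shell $k=k_1$, and use units in which $k_1^2=2$. Then $C_0^{\alpha\beta}=c^{\alpha\beta}w$ with $w=e^{-\rho}$. If $B>0$ is the variance of one component of ${\bf b}_0$, we have

$$
c^{\alpha\beta}=B\,[\,r_A+\theta(\alpha+\beta)+\alpha\beta\,],\qquad \theta=\tfrac12\sigma_c(1+r_A). \tag{10}
$$

The states with $|\sigma_c|=1$ do not evolve, so we take $|\sigma_c|<1$. Formulas at $\theta=0$ are understood as limits.

Equation (7) is now Liouville's equation, and $R_*=2\ln\cosh[\sqrt B(s-s')]$. We define

$$
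L=\frac B2\iint e^{-R},\qquad L_*=\frac B2\iint e^{-R_*}=\ln\cosh(2\sqrt B\,t),\qquad \delta=L_*-L .
$$

At the corners of the square, Eq. (8) reads $V(\alpha t,\beta t)=\rho+c^{-\alpha,-\beta}\delta/B$. Therefore

$$
C^{\pm\pm}=c^{\pm\pm}\,w\,e^{-\gamma^\pm\delta},\qquad
C^{+-}=c^{+-}\,w\,e^{-2L_*-(r_A-1)\delta}, \tag{11}
$$

where $\gamma^\pm=c^{\mp\mp}/B=(1+r_A)(1\mp\sigma_c)$. In Appendix B we solve Eq. (8) and find that the remaining unknown $L$ is given by

$$
w=\frac{\Phi(L)}{\Phi(L_*)},\qquad
\Phi(L)=\frac{\sinh^2(\theta L)}{\theta^2\sinh L}\,e^{-r_AL}, \tag{12}
$$

on the branch with $L\to0$ as $w\to0$.

Equations (11) and (12) are the complete solution for the spectra. By Eq. (2), the coefficient of $w^n$ gives the energy on the shell $k^2=nk_1^2$. At $w=1$ we have $\delta=0$. Thus the Elsässer energies are conserved, and the difference of kinetic and magnetic energies decays as ${\rm sech}^2(2\sqrt B\,t)$.

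The solution is regular as long as

$$
\lambda(L)\equiv\Phi'/\Phi=2\theta\coth\theta L-\coth L-r_A \tag{13}
$$

is positive on $(0,L_*]$. This function starts from $+\infty$ and tends to $-(1+r_A)(1-|\sigma_c|)<0$. Its derivative is negative exactly when $\sinh\theta L/(\theta\sinh L)<\sqrt2$, and this ratio starts from one and is monotonic in $L$. So $\lambda$ either decreases throughout, or decreases and then rises to its negative limit. In both cases it has exactly one zero $L_c$, and $\lambda'(L_c)<0$.

The condition $L_*=L_c$ defines a finite time $t_c$. The mean square wavenumbers of ${\bf z}^\pm$ are $k_1^2[1+\gamma^\pm/\lambda(L_*)]$, and they diverge at $t_c$.

### Fluxes

Consider a sphere of radius $k_0$ that contains the first $N$ shells. We denote by $\{f\}_N$ the sum of the coefficients of $w,\dots,w^N$ in $f$. Equation (12) gives $\partial_t\delta=\dot L_*\Lambda$ with $\Lambda=1-\lambda(L_*)/\lambda(L)$. The Elsässer fluxes are therefore

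$$
\Pi^\pm=-\frac d2\{\partial_tC^{\pm\pm}\}_N=\frac d2\,\gamma^\pm\dot L_*\{\Lambda C^{\pm\pm}\}_N , \tag{14}
$$

and the total flux is $\Pi=(\Pi^++\Pi^-)/2$.

In the scheme of Dar *et al.* [5], the terms ${\bf u}\cdot\nabla$ of Eq. (1) carry the transfers $u\to u$ and $b\to b$. The terms ${\bf b}\cdot\nabla$ carry the transfers between $u$ and $b$. By Eq. (3), the latter contribute to $\partial_tC^{\alpha\beta}$ the amount

$$
T^{\alpha\beta}=-C^{\alpha\beta}\,(\alpha\partial_s+\beta\partial_{s'})R\,\big|_{(\alpha t,\beta t)} .
$$

Appendix B gives

$$
B\int_{-t}^t e^{-R(\pm t,v)}dv=\tfrac12\dot L_*(1-\mu_\pm),\qquad
\mu_\pm=\frac{e^{\pm2\theta\delta}-1}{e^{\pm2\theta L_*}-1}. \tag{15}
$$

Differentiating Eq. (8) then yields $\partial_sV(\alpha t,\beta t)=\tfrac12(\beta-\theta)\dot L_*\mu_\alpha$. Also $R_*'(2t)=\dot L_*$. With $\bar\mu=\tfrac12(1+\theta)\mu_++\tfrac12(1-\theta)\mu_-$, we find

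$$
T^{\pm\pm}=-\dot L_*(1\mp\theta)\mu_\pm C^{\pm\pm},\qquad T^{+-}=-\dot L_*(2-\bar\mu)\,C^{+-}.
$$

The rest of $\partial_tC^{\alpha\beta}$ is due to ${\bf u}\cdot\nabla$. Hence

$$
\Pi^{u<}_{b>}+\Pi^{b<}_{u>}=\frac d4\dot L_*\big\{(1-\theta)\mu_+C^{++}+(1+\theta)\mu_-C^{--}\big\}_N , \tag{16}
$$

$$
\Pi^{u<}_{u>}-\Pi^{b<}_{b>}=\frac d2\dot L_*\big\{[(r_A-1)\Lambda+\bar\mu]\,C^{+-}\big\}_N . \tag{17}
$$

To separate the two fluxes in Eq. (16) we need the shell-to-shell transfers. Let $\boldsymbol\ell_1,\boldsymbol\ell_2$ be independent, with variances $\rho_1,\rho_2$, and define

$$
S^{bu}(w_1,w_2)=\big\langle{\bf b}(\boldsymbol\ell_1)\cdot[{\bf b}({\bf 0})\cdot\nabla]{\bf u}(\boldsymbol\ell_2)\big\rangle .
$$

The coefficient of $w_1^nw_2^m$ is the transfer from $u$-shell $m$ to $b$-shell $n$. The reverse transfer is $S^{ub}(w_1,w_2)=-S^{bu}(w_2,w_1)$.

The derivative in $S^{bu}$ is produced by shifting $\boldsymbol\ell_2$ by $\epsilon{\bf Z}$, where ${\bf Z}={\bf b}({\bf 0},t)$. To first order in $\epsilon$, this adds the source $2\epsilon({\bf Z},\boldsymbol\xi_1(s)-\boldsymbol\xi_2(s'))$ to Eq. (6). The integral in Eq. (6) is the same at the corners $(t,-t)$ and $(-t,t)$, since $c^{+-}=c^{-+}$. Only the source remains in their difference:

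$$
\partial_\epsilon[R(t,-t)-R(-t,t)]=-2\sum_{i=1,2}\int_{-t}^t\big({\bf Z},{\bf b}_0({\bf Y}_i(v))\big)dv=-\dot L_*[2-\bar\mu(w_1)-\bar\mu(w_2)] .
$$

The last step uses Eqs. (3), (5) and (15). Writing ${\bf u}$ and ${\bf b}$ in terms of ${\bf z}^\pm$, we obtain

$$
S^{bu}-S^{ub}=\frac d2\,\dot L_*\,C^{+-}(w_1w_2)\,[2-\bar\mu(w_1)-\bar\mu(w_2)] . \tag{18}
$$

The sum of its coefficients over $m\le N<n$ is $\Pi^{u<}_{b>}-\Pi^{b<}_{u>}$, and half the sum over $m,n\le N$ is $\Pi^{u<}_{b<}$. Equations (14) and (16)–(18) thus determine all five fluxes, at every wavenumber, for $t\le t_c$.

As a check, take $t\to0$, where $\Lambda=\mu_\pm=1-w$. For $r_A=1$ each of the four fluxes through the first sphere equals $\Pi/4$. This is the sharing found at first order in Ref. [1] for large $d$.

### Inertial range

At $t=t_c$ we have $\Lambda=1$. Equation (14) then says that $\Pi^\pm(k_0)$ equals $\gamma^\pm\dot L_*$ times the energy of ${\bf z}^\pm$ inside the sphere. Both fluxes increase with $k_0$ to the same constant, $d\,c^{++}c^{--}\dot L_*/2B$. Restoring $k_1$ and using the total energy $E=dB(1+r_A)/2$, we obtain

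$$
\boxed{\;\Pi^+=\Pi^-=\Pi=\kappa\,\frac{k_1E^{3/2}}{\sqrt d},\qquad
\kappa=2(1-\sigma_c^2)\sqrt{(1+r_A)\big(1-e^{-2L_c}\big)}\;} \tag{19}
$$

where $L_c$ is the root of $2\theta\coth\theta L-\coth L=r_A$. The time $t_c$ is given by

$$
\tau_c\equiv k_1t_c\sqrt{2E/d}=\sqrt{(1+r_A)/2}\;{\rm arccosh}\,e^{L_c}.
$$

The coefficients of $L(w)$ are nonnegative and summable (Appendix B). Since $\mu_\pm$ and $C^{\alpha\beta}/w$ are entire functions of $\delta$, the series in Eqs. (16)–(18) converge absolutely. The limit $N\to\infty$ of a complete sum is therefore its value at $w=1$, where $\mu_\pm=0$. The sum over $m\le N<n$ tends to zero. We find

$$
\frac{\Pi^{u<}_{u>}}{\Pi}=\frac{1+\zeta}2,\qquad
\frac{\Pi^{b<}_{b>}}{\Pi}=\frac{1-\zeta}2,\qquad
\Pi^{u<}_{b>}=\Pi^{b<}_{u>}=0,\qquad
\frac{\Pi^{u<}_{b<}}{\Pi}=\frac{\zeta}{r_A-1}, \tag{20}
$$

where

$$
\zeta=\left(\frac{r_A-1}{r_A+1}\right)^2\frac{e^{-2L_c}}{1-\sigma_c^2}.
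$$

The spectrum follows from the behaviour near $w=1$, where Eq. (12) gives $\delta\simeq[2(1-w)/|\lambda'(L_c)|]^{1/2}$. We use the following Tauberian theorem [17]: if $q_n\ge0$ is monotonic and $\sum q_nw^n\sim a(1-w)^{-1/2}$, then $q_n\sim a/\sqrt{\pi n}$. Taking for $q_n$ the energy beyond shell $n$, we get

$$
\int_k^\infty E^\pm(k')\,dk'\simeq A\,E\,\frac{k_1}{k},\qquad
A=(1+r_A)(1-\sigma_c^2)\sqrt{\frac{2}{\pi|\lambda'(L_c)|}} . \tag{21}
$$

This is a $k^{-2}$ spectrum, with the same amplitude for ${\bf z}^+$ and ${\bf z}^-$. The same argument for ${\bf u}$ and ${\bf b}$ gives the small-scale Alfvén ratio $(1+\zeta)/(1-\zeta)$. The square-root singularity is of the type familiar from gelation [18].

### The cases $\sigma_c=0$ and $\sigma_c\to1$

For $\sigma_c=0$ the root satisfies $2/L_c-\coth L_c=r_A$. Table I lists the results.

At fixed total energy the cascade rate depends only weakly on $r_A$. It falls by 18% between the fluid limit and $r_A=0.5$, a trend similar to that in Ref. [1]. That calculation, for $d=3$, also had the cascade stop near $r_A=0.25$. Here there is no such threshold, and a purely magnetic initial state cascades at 70% of the fluid rate. The factor $d^{-1/2}$ in Eq. (19) is the one implied by a Kolmogorov constant proportional to $d^{1/3}$.

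Table II lists the results for $r_A=1$. Let $r=(1-\sigma_c)/(1+\sigma_c)$ be the ratio of the Elsässer energies. For $r\to0$, Eq. (13) gives $e^{-2L_c}\simeq2r$, so that

$$
\Pi\simeq8\sqrt2\;r\,\frac{k_1E^{3/2}}{\sqrt d},\qquad \tau_c\simeq\frac12\ln\frac2r . \tag{22}
$$

Reference [1] predicted, in terms of the inertial-range energy ratio, a flux linear in $r$ and a ratio $\Pi^-/\Pi^+$ independent of $r$. Both features appear here at all orders, and the ratio is one for every $\sigma_c$, as in the phenomenology of Ref. [3].

## IV. Cascade Rates in MHD Turbulence: Broad Initial Spectra

The inertial range found above is not special to a single shell. Consider any band-limited data whose kinetic spectrum is at least the magnetic one at every $k$, the two not being identical. All the functions $C_0^{\alpha\beta}$ are then positive, decreasing and strictly convex.

Write Eq. (8) as $V=\rho+\mathcal N[V]$. On $V\ge0$ the map $\mathcal N$ is bounded, increasing and strictly concave, with $\mathcal N[0]=0$. Its derivative $\mathcal L_V$ is a compact operator with a strictly positive kernel. By the Krein–Rutman theorem [19], such an operator has a simple leading eigenvalue with positive left and right eigenfunctions.

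For $\rho>0$, iteration from zero increases to a solution $V$. Concavity gives $\mathcal L_VV<\mathcal N[V]<V$, so the leading eigenvalue of $\mathcal L_V$ is less than one. Any other nonnegative solution $V_2$ would satisfy $0\le V_2-V\le\mathcal L_V(V_2-V)$, and so equals $V$. By the implicit function theorem, $V$ is the analytic continuation of the series.

The leading eigenvalue of $\mathcal L_0$ increases continuously from zero as the square $[-t,t]^2$ grows. It is at least $\frac12\iint\min_{\alpha\beta}|C_0^{\alpha\beta\,\prime}(R_*)|$, which grows without bound. It therefore equals one at a finite time $t_c$. Let $W>0$ be the right eigenfunction at that time.

At $t_c$, the solution $V$ decreases to zero as $\rho\to0$. Indeed, a nonzero limit would satisfy $V=\mathcal N[V]<\mathcal L_0V$, which is impossible when the leading eigenvalue is one. Hence $V=aW+O(\rho+a^2)$ with $a\to0$. Projection on the left eigenfunction balances $\rho$ against the strictly negative quadratic term of $\mathcal N$, so that $a\propto\rho^{1/2}$. The structure functions are thus linear in the separation, which is the $k^{-2}$ law.

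Next we differentiate Eq. (8) in $t$. The quantity $(1-\mathcal L_V)\partial_tV$ equals a boundary term that is positive and of order $a$. The smallest eigenvalue of $1-\mathcal L_V$ is also positive and of order $a$. So $\partial_tV$ tends to a finite positive multiple of $W$, while $\partial_sV=O(a)$.

It follows that the Gaussian-filtered fluxes $-\frac d2\partial_tC^{\pm\pm}$ tend to positive constants as $\rho\to0$. The part $T^{\pm\pm}$, which gives $\Pi^{u<}_{b>}+\Pi^{b<}_{u>}$, tends to zero. Using $W=\mathcal L_0W$ at the corners, we obtain

$$
\frac{\Pi^+}{\Pi^-}=\frac{C_0^{++\,\prime}(0)\iint C_0^{--\,\prime}(R_*)\,W}{C_0^{--\,\prime}(0)\iint C_0^{++\,\prime}(R_*)\,W}. \tag{23}
$$

This ratio is one whenever the two initial Elsässer spectra are proportional to each other.

## V. Summary and Conclusions

We have summed the perturbation series for the spectra and energy fluxes of ideal nonhelical MHD turbulence at $d\to\infty$. For data on one shell, all the fluxes are known in closed form for arbitrary $\sigma_c$ and $r_A$. At a finite time they form a constant-flux inertial range, described by Eqs. (19)–(21). The $k^{-2}$ law, the constant flux and the vanishing of the summed cross flux also hold for broad spectra with an excess of kinetic energy.

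The solution provides a test of first-order field theory. Four features of Ref. [1] reappear at all orders: the forward cascade of magnetic energy, the factor $d^{-1/2}$, the weak dependence on $r_A$, and the linear suppression of the cascade as $\sigma_c\to1$. The equality of the four fluxes holds only at first order. In the developed cascade the whole flux is carried by ${\bf u}\cdot\nabla$, because the fields remain smooth along the magnetic lines [Eq. (3)].

Since $d\to\infty$ is taken first, our results do not exclude a Kolmogorov range at still higher wavenumbers for finite $d$. The numbers in the tables are not predictions for $d=3$. The string solution is lost when dissipation is added, so the evolution beyond $t_c$ and the forced steady state remain unsolved at all orders.

## Appendix A: Diagrams at large $d$

**Pressure.** Each term in the Taylor series of Eq. (1) is a tree whose leaves are initial Fourier modes. From every leaf starts a line, which carries a vector and a wavevector. At a vertex, the line of the advecting field ends on another line. The vector of the ending line is dotted into the wavevector that the other line carries just before the vertex. The two wavevectors are then added, and the transverse projector of the sum acts on the continuing vector. If that sum is identically zero, the vertex vanishes by transversality, and we may set the projector to unity. One line, the root line, does not end.

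Correlation functions and transfer rates consist of two such trees with their root vectors contracted. The Gaussian average joins the leaves in pairs with wavevectors $\pm{\bf q}$.

If the two root leaves are paired with each other, they give a trace of projectors, equal to $d+O(1)$. Otherwise there is no trace, and the diagram is $O(1)$ and negligible (compare Ref. [10]). In a leading diagram every other pair $(a,a')$ gives a bounded factor ${\bf K}_a\cdot\mathcal P\,{\bf K}_{a'}$. Here ${\bf K}_a$ is the wavevector into which line $a$ is dotted, and $\mathcal P$ is the product of the projectors on the lines $a$ and $a'$.

The ${\bf q}$'s of different pairs are independent and isotropic, so their scalar products are $O(d^{-1/2})$. By dominated convergence we may evaluate each diagram with mutually orthogonal ${\bf q}$'s. It remains to show that $\mathcal P$ can then be replaced by unity.

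Order the leaves as follows. List the leaf of a line first, and then the subtrees that end on that line, in the order in which they act. The first tree precedes the second. With this order, ${\bf K}_a$ is a sum over leaves that precede $a$. The projectors on line $a$ involve only the subtree headed by $a$, whose other leaves follow $a$.

For a non-root pair with $a$ before $a'$, let $U_a$ be the set of leaves in the subtrees headed by $a$ and $a'$. Call the pair *regular* if no leaf before $a$ has its partner in $U_a$. For a regular pair, ${\bf K}_a$ is orthogonal to every wavevector in $\mathcal P$, so its factor is ${\bf K}_a\cdot{\bf K}_{a'}$.

Suppose that a diagram has an irregular pair, and choose the one with the earliest $a$. Let $e$ be the earliest leaf before $a$ whose partner $e'$ lies in $U_a$.

- The leaf $e$ is not a root, and the pair $(e,e')$ is regular by the choice of $a$. Its factor is ${\bf K}_e\cdot{\bf K}_{e'}$.
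- The leaf $e'$ is neither $a$ nor $a'$. Its line therefore ends on a line of $U_a$, and ${\bf K}_{e'}$ involves only leaves of $U_a$.
- The leaves in ${\bf K}_e$ precede $e$. They are not in $U_a$, and by the choice of $e$ their partners are not in $U_a$ either.

Thus ${\bf K}_e\cdot{\bf K}_{e'}=0$, and the diagram vanishes, with or without projectors. In every surviving diagram all pairs are regular, and the projectors can be dropped. This includes the projectors of the initial covariance.

**Equation (5).** Now the initial components are independent. Write each field ${\bf z}_0({\bf P})$ as a Fourier integral and expand $e^{i{\bf q}\cdot{\bf P}}$. The terms are trees whose nodes are modes or factors of $\boldsymbol\ell$, and the vector of each non-root node is dotted into the wavevector of its parent. At a given order in $t$ the number of modes is finite. The sum over factors of $\boldsymbol\ell$ converges because the wavevectors are bounded.

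As before, the two roots must be paired with each other. A mode cannot be paired with $\boldsymbol\ell$, which proves the second relation in Eq. (5).

Any other pair gives the scalar product of the wavevectors of its two parents. This survives only if the parents coincide or are themselves paired. Hence the children of the roots are paired among themselves and, by induction on depth, so are the descendants of each such pair.

If the roots carry $\pm{\bf q}$, each pair of children with its descendants sums to $-q^2\|{\bf P}-{\bf Q}\|^2$. With $2j$ children there are $(2j-1)!!$ pairings and a factor $1/(2j)!$. The sum over $j$ is $\exp(-q^2\|{\bf P}-{\bf Q}\|^2/2)$. Integration over the initial spectrum gives the first relation in Eq. (5).

## Appendix B: Solution for one shell

We seek $g=e^{-R}$ in Liouville's form

$$
g(s,s')=\frac{\chi'(s)\,\chi'(s')}{B\cosh^2[\chi(s)-\chi(s')]}, \tag{B1}
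$$

where $\chi$ increases from $-\phi$ to $\phi$ on $[-t,t]$. Any such $g$ satisfies Eq. (7), and $L=\ln\cosh2\phi$. Starred quantities correspond to $\chi=\sqrt B\,s$.

Define $\mathcal Af=\frac12(1+\theta)f(t)+\frac12(1-\theta)f(-t)$, so that

$$
\frac12\int_{-t}^t[\theta+{\rm sgn}(v-s)]f'(v)\,dv=\mathcal Af-f(s).
$$

We have $c^{\alpha\beta}/B=r_A-\theta^2+(\theta+\alpha)(\theta+\beta)$ and $\partial_s\partial_{s'}V=2B(g_*-g)$. Equation (8) therefore becomes

$$
V=\rho+(r_A-\theta^2)\delta+(\mathcal A_s-1)(\mathcal A_{s'}-1)V .
$$

Since $V$ is symmetric, this holds if, for all $s$,

$$
\mathcal A_{s'}V=\rho+(r_A-\theta^2)\delta . \tag{B2}
$$

Put $\psi=\ln[\cosh(\chi+\phi)/\cosh(\chi-\phi)]$, which increases from $-L$ to $L$. From Eq. (B1),

$$
e^{-\mathcal A_{s'}R}=\psi'(s)\,e^{\theta\psi(s)}\,\frac{\chi'(t)^{(1+\theta)/2}\,\chi'(-t)^{(1-\theta)/2}}{B\sinh2\phi}.
$$

We make $\mathcal A_{s'}V$ independent of $s$ by defining $\psi$, and hence $\chi$, through

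$$
\psi'e^{\theta\psi}=m\,\psi_*'e^{\theta\psi_*},\qquad m=\frac{\sinh\theta L}{\sinh\theta L_*}.
$$

This value of $m$ gives $\psi$ the required end values. At the ends $\psi'=\chi'\tanh2\phi$, so

$$
\chi'(\pm t)=\sqrt B\,M e^{\pm\theta\delta},\qquad M=m\,\frac{\tanh2\phi_*}{\tanh2\phi}. \tag{B3}
$$

Consequently $e^{-\mathcal A_{s'}V}=M^2e^{(1+\theta^2)\delta}$, and Eq. (B2) reduces to $w=M^2e^{(1+r_A)\delta}$. Since $\tanh^22\phi=2e^{-L}\sinh L$, this is Eq. (12). For small $t$ the solution is bounded, so it is the sum of the series.

Equation (B1) also gives $B\int g(\pm t,v)\,dv=\chi'(\pm t)\tanh2\phi$. With Eq. (B3) and $\dot L_*=2\sqrt B\tanh2\phi_*$, this is Eq. (15).

Finally, Eq. (6) can be written as

$$
g(s,s')=w\,e^{-\|\boldsymbol\xi(s)\|^2-\|\tilde{\boldsymbol\xi}(s')\|^2}\exp\Big(\tfrac12\iint c^{\alpha\beta}g\Big).
$$

Our solution vanishes as $w\to0$, so its expansion in $w$ is obtained by iterating this equation. The matrix $c^{\alpha\beta}$ is positive semidefinite, and sums and pointwise products of positive semidefinite kernels are positive semidefinite. Every coefficient of $g$ is therefore such a kernel. Hence the coefficients of $L(w)$ and all the shell energies are nonnegative.

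By Pringsheim's theorem [17], a series with nonnegative coefficients is singular at the positive point of its circle of convergence. For $t\le t_c$ the function $L(w)$ is analytic on $0\le w<1$ and tends to $L_*$ as $w\to1$. Its coefficients therefore sum to $L_*$.

## References

1. M. K. Verma, *Field theoretic calculation of energy cascade rates in nonhelical magnetohydrodynamic turbulence*, Pramana **61**, 577 (2003).
2. P. S. Iroshnikov, Sov. Astron. **7**, 566 (1964); R. H. Kraichnan, Phys. Fluids **8**, 1385 (1965).
3. M. Dobrowolny, A. Mangeney, and P. Veltri, Phys. Rev. Lett. **45**, 144 (1980).
4. P. Goldreich and S. Sridhar, Astrophys. J. **438**, 763 (1995); Y. Lithwick, P. Goldreich, and S. Sridhar, Astrophys. J. **655**, 269 (2007).
5. G. Dar, M. K. Verma, and V. Eswaran, Physica D **157**, 207 (2001).
6. M. K. Verma, Phys. Rep. **401**, 229 (2004); arXiv:2501.19367.
7. J. Conrad and M. Oberlack, arXiv:2612.22463.
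8. A. Migdal, arXiv:2503.12682.
9. J.-D. Fournier, U. Frisch, and H. A. Rose, J. Phys. A **11**, 187 (1978).
10. L. Ts. Adzhemyan, N. V. Antonov, P. B. Gol'din, T. L. Kim, and M. V. Kompaniets, J. Phys. A **41**, 495002 (2008).
11. L. Ts. Adzhemyan, D. A. Davletbaeva, D. A. Evdokimov, and M. V. Kompaniets, arXiv:2610.01507.
12. V. Yakhot, arXiv:chao-dyn/9805027.
13. G. Falkovich, I. Fouxon, and Y. Oz, J. Fluid Mech. **644**, 465 (2010).
14. J.-P. Bouchaud, M. Mézard, and G. Parisi, Phys. Rev. E **52**, 3656 (1995).
15. P. Olesen, arXiv:hep-th/9509023; Y. Brenier, Arch. Ration. Mech. Anal. **172**, 65 (2004).
16. M. Mézard and G. Parisi, J. Phys. I (France) **1**, 809 (1991); L. F. Cugliandolo, J. Kurchan, and P. Le Doussal, Phys. Rev. Lett. **76**, 2390 (1996).
17. P. Flajolet and R. Sedgewick, *Analytic Combinatorics* (Cambridge University Press, 2009), Chaps. IV and VI; W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Sec. XIII.5.
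18. R. M. Ziff, M. H. Ernst, and E. M. Hendriks, J. Phys. A **16**, 2293 (1983).
19. M. G. Krein and M. A. Rutman, Usp. Mat. Nauk **3**(1), 3 (1948).

**Table I.** Inertial-range values from Eqs. (19)–(21) for $\sigma_c=0$. The fluxes $\Pi^{u<}_{b>}$ and $\Pi^{b<}_{u>}$ vanish in every column.

| $r_A$ | $\infty$ | 5 | 1 | 0.5 | 0.25 | 0 |
|---|---|---|---|---|---|---|
| $L_c$ | 0 | 0.197 | 0.797 | 1.166 | 1.468 | 1.915 |
| $\tau_c$ | 1 | 1.12 | 1.43 | 1.59 | 1.70 | 1.84 |
| $\kappa$ | 2.83 | 2.80 | 2.52 | 2.33 | 2.18 | 1.98 |
| $A$ | 0.80 | 0.94 | 1.17 | 1.20 | 1.20 | 1.18 |
| $\Pi^{u<}_{u>}/\Pi$ | 1 | 0.650 | 0.5 | 0.505 | 0.510 | 0.511 |
| $\Pi^{b<}_{b>}/\Pi$ | 0 | 0.350 | 0.5 | 0.495 | 0.490 | 0.489 |
| $\Pi^{u<}_{b<}/\Pi$ | 0 | 0.075 | 0 | −0.022 | −0.025 | −0.022 |

**Table II.** Inertial-range values for $r_A=1$. Here $\Pi^{u<}_{u>}=\Pi^{b<}_{b>}=\Pi/2$ for every $\sigma_c$.

| $\sigma_c$ | 0 | 0.5 | 0.8 | 0.95 |
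|---|---|---|---|---|
| $L_c$ | 0.797 | 0.881 | 1.122 | 1.630 |
| $\tau_c$ | 1.43 | 1.53 | 1.79 | 2.31 |
| $\kappa$ | 2.52 | 1.93 | 0.96 | 0.27 |
| $A$ | 1.17 | 1.01 | 0.69 | 0.36 |
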